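\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{Binomial bounds for the Betti numbers of almost flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gromov's conjectured bound $2^n$ for the total Betti number, over every field, for flat and almost flat $n$-manifolds whose holonomy group has abelian or metacyclic Sylow subgroups. For arbitrary holonomy we prove the bound $2^{3n/2+1}$.
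\end{abstract}

\section{Introduction}
Gromov \cite{gromov81} showed that the total Betti number of a closed $n$-manifold of non-negative, or almost non-negative, sectional curvature is bounded by a constant that depends neither on the manifold nor on the coefficient field. He conjectured that the bound $2^n$, attained by the torus, is the optimal one. The best published general estimate that we know of is due to Abresch \cite{abresch} and has the form $\exp(O(n^3))$.

The closest competitors of the torus are the flat manifolds, which are precisely the closed aspherical manifolds of non-negative curvature \cite{CG}, and more generally the almost flat manifolds. By theorems of Gromov and Ruh \cite{gromov78,ruh}, an almost flat manifold $M$ is an infranilmanifold. Thus $M$ is aspherical, and $\pi_1(M)$ has a maximal nilpotent normal subgroup $N$ of finite index. The quotient $\pi_1(M)/N$ is the \emph{holonomy group}. It acts on the $n$-dimensional rational vector space $\bigoplus_i(\gamma_iN/\gamma_{i+1}N)\otimes\Q$ formed from the lower central series of $N$, and we call this the \emph{holonomy representation}.

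When the characteristic $p$ of the field does not divide the order of the holonomy group, the bound $2^n$ follows by transfer from the case of a nilmanifold. In the remaining case the spectral sequence of the covering has an infinite dimensional second page, and almost all of the cohomology of $M$ may be invisible in the covering (Example \ref{ex:bott}). This is the case that we study.

For odd $p$, let $\Pi_p$ be the non-abelian group of order $p^3$ and exponent $p$. Let $\Pi_2$ be the central product $C_4\circ D_8$, of order $16$. These are the \emph{Pauli groups}. We call a finite $p$-group \emph{Pauli-free} if no quotient of a subgroup of it is isomorphic to $\Pi_p$. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $M$ be a closed almost flat $n$-manifold, let $K$ be a field of characteristic $p>0$, and let $P$ be a Sylow $p$-subgroup of the holonomy group. Suppose that $P$ acts through a Pauli-free group on every irreducible $\Q P$-summand of the holonomy representation. Then
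$$\dim H^i(M;K)\leq\binom ni\qquad\text{for all } i.$$
\end{thm}

\begin{cor}\label{cor:main}
Let $M$ be a closed almost flat $n$-manifold. The inequalities $\dim H^i(M;K)\leq\binom ni$, and hence $\dim H^*(M;K)\leq 2^n$, hold
\begin{enumerate}[label=(\alph*)]
\item for every field $K$, if each Sylow subgroup of the holonomy group is abelian or metacyclic;
\item for every holonomy group, if $K$ has characteristic $p$ with $p(p-1)>n$.
\end{enumerate}
\end{cor}

Part (a) covers, for instance, all abelian, dihedral and generalized quaternion groups, and all the groups $\SL_2(q)$ and $\PSL_2(q)$. Every finite group is the holonomy group of some flat manifold \cite{AK}.

We have not been able to remove the hypothesis from Theorem \ref{thm:main}, so we do not settle Gromov's conjecture for all flat manifolds. Without any hypothesis we obtain the following estimate.

\begin{thm}\label{thm:general}
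For every closed almost flat $n$-manifold $M$ and every field $K$ we have $\dim H^*(M;K)\leq 2^{3n/2+1}$.
\end{thm}

In degree one the question is about numbers of generators, and bounds of that kind for crystallographic groups were given by Adem, Dekimpe, Petrosyan and Putrycz \cite{ADPP}. In higher degrees there are complete computations for special families, such as the real Bott manifolds \cite{KM}, but we know of no earlier sharp bound for an arbitrary abelian holonomy group. The idea of using relations among cohomology classes of degree one in order to pass from a $p$-group to its maximal subgroups is due to Serre \cite{serre65}, and was developed by Quillen and Venkov \cite{QV}. The point of our version is that no constant is lost in the process.

\subsection{Conventions and notation}
\begin{itemize}
\item We fix a prime $p$ and put $k=\F_p$. Cohomology has coefficients in $k$ unless others are indicated. We write $b_i(\Gamma)=\dim H^i(\Gamma)$, and $\beta$ denotes the Bockstein. The groups $C_m$, $D_8$ and $Q_8$ are the cyclic, dihedral and quaternion groups of the indicated orders.

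\item A non-zero class $x\in H^1(\Gamma)$ is viewed as a surjection $\Gamma\to\Z/p$, and its kernel is denoted by $\Gamma_x$.

\item A \emph{pair} $(\Gamma,N)$ consists of a finitely generated torsion-free group $\Gamma$ and a nilpotent normal subgroup $N$ such that $\Gamma/N$ is a finite $p$-group. Its \emph{dimension} is the Hirsch length $n$ of $N$. If $\Delta\subseteq\Gamma$ is any subgroup, then $(\Delta,\Delta\cap N)$ is again a pair.

\item The group $\Gamma$ in a pair is a Poincar\'e duality group of dimension $n$, being a torsion-free finite extension of the fundamental group of a nilmanifold \cite[VIII.10]{brown}. We call $\Gamma$ \emph{$k$-orientable} if $p=2$ or the orientation character is trivial. In that case $b_i(\Gamma)=b_{n-i}(\Gamma)$, and subgroups of finite index are also $k$-orientable. There is always a $k$-orientable subgroup of index prime to $p$.

\item If $\Delta\subseteq\Gamma$ has finite index prime to $p$, then $b_i(\Gamma)\leq b_i(\Delta)$ for all $i$, by the transfer.

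\item The group $\Gamma$ acts by conjugation on the rational Mal'cev Lie algebra $\n$ of $N$, and $N$ acts unipotently. The composition factors of $\n$ are therefore irreducible $\Q[\Gamma/N]$-modules. We call them the \emph{constituents} of the pair. Their sum is $\bigoplus_i(\gamma_iN/\gamma_{i+1}N)\otimes\Q$.
\end{itemize}

\subsection{Outline of the proof}
We argue by induction on the dimension and on the order of $\Gamma/N$. Choose an irreducible quotient $V$ of $(N/[N,N])\otimes\Q$, and let $G$ be the image of $\Gamma$ in $\GL(V)$.

In Section \ref{sec:index} we show that a relation $xy=0$ (for $p=2$) or $\beta x=xy$ (for odd $p$) produces a subgroup of index $p$ whose $i$th Betti number is at least that of $\Gamma$. In Section \ref{sec:relations} we find such a relation in the cohomology of $G$, unless $G$ is trivial, $C_p$ or $Q_8$. The induction on the order therefore leaves only these three groups.

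For them we use that $\Gamma$ acts by affine maps on $V\otimes\R$, so that $B\Gamma$ is homotopy equivalent to the Borel construction of this action. In Section \ref{sec:borel} we exhibit invariant cell decompositions with at most $2^{\dim V}$ orbits of cells. The stabilizers have dimension $n-\dim V$, so the induction on the dimension applies to them. The pieces are assembled in Section \ref{sec:proofs}.

\section{Subgroups of Prime Index}\label{sec:index}
In this section $\Gamma$ is any group of type $FP_\infty$, so that $\Gamma$ and its subgroups of finite index have finite Betti numbers.

\begin{prop}\label{prop:even}
Let $p=2$, and let $x,y\in H^1(\Gamma)$ be non-zero classes, possibly equal, with $xy=0$. Then
$$2b_i(\Gamma)\leq b_i(\Gamma_x)+b_i(\Gamma_y)\qquad\text{for all } i.$$
\end{prop}

\begin{proof}
Let $r_i(x)$ be the rank of multiplication by $x$ from $H^i(\Gamma)$ to $H^{i+1}(\Gamma)$. The Gysin sequence of a double cover gives
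$$b_i(\Gamma_x)=2b_i(\Gamma)-r_{i-1}(x)-r_i(x),$$
and likewise for $y$. Since $xy=0$, both $r_{i-1}(x)+r_i(y)$ and $r_{i-1}(y)+r_i(x)$ are at most $b_i(\Gamma)$. Adding the two formulas proves the claim.
\end{proof}

The odd primary analogue takes more work.

\begin{prop}\label{prop:odd}
Let $p$ be odd, and let $x,y\in H^1(\Gamma)$ satisfy $x\neq0$ and $\beta x=xy$. Then $b_i(\Gamma)\leq b_i(\Gamma_x)$ for all $i$.
\end{prop}

We keep the hypotheses of the proposition for the rest of the section. Choose $s\in\Gamma$ with $x(s)=1$, and let $\sigma$ be the automorphism of the algebra $H^*(\Gamma_x)$ induced by $h\mapsto shs^{-1}$. It fixes the image of the restriction map $\res\colon H^*(\Gamma)\to H^*(\Gamma_x)$. Let $\rho_i$ be the rank of multiplication by $\beta x$ from $H^i(\Gamma)$ to $H^{i+2}(\Gamma)$, with $\rho_i=0$ for $i<0$.

\begin{lemma}\label{lem:fixed}
The kernel of $\sigma-1$ on $H^i(\Gamma_x)$ has dimension $b_i(\Gamma)-\rho_{i-1}$.
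\end{lemma}

\begin{proof}
Let $a_i$ be the dimension in question. Let $\Gamma$ act on $S^1$ through $x$ by rotations of order $p$, and form the Borel construction $E=E\Gamma\times_\Gamma S^1$. It fibers over the circle $S^1/C_p$ with fiber $B\Gamma_x$ and monodromy $\sigma^{\pm1}$. The Wang sequence gives $\dim H^i(E)=a_i+a_{i-1}$.

The space $E$ is also an oriented circle bundle over $B\Gamma$, whose Euler class reduces to $\pm\beta x$. The Gysin sequence gives
\begin{align*}
\dim H^i(E)&=(b_i(\Gamma)-\rho_{i-2})+(b_{i-1}(\Gamma)-\rho_{i-1})\\
&=(b_i(\Gamma)-\rho_{i-1})+(b_{i-1}(\Gamma)-\rho_{i-2}).
\end{align*}
The lemma follows by induction on $i$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $u\in H^*(\Gamma)$ and $\res(u)=0$, then $xu=0$.
\end{lemma}

\begin{proof}
Put $R=k[\Gamma/\Gamma_x]=k[z]/(z^p)$ and $J=R/(z^{p-1})$. Let $\delta\in\Ext^1_R(J,k)$ be the class of the extension $0\to k\to R\to J\to0$, and let $\varepsilon\colon J\to k$ be the augmentation. Under Shapiro's isomorphism, $k\to R$ induces the restriction map. Hence $u=\delta v$ for some $v\in H^*(\Gamma;J)$. Here classes in $\Ext_R$ are inflated to $\Gamma$ and act by Yoneda products.

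The classes $x$ and $\beta x$ are inflated from $\Ext_R^*(k,k)$, and we use the same names there. The minimal resolution of $J$ over $R$ has rank one in each degree and has period two, with periodicity class $\beta x$. So $\Ext^2_R(J,k)$ is spanned by $\beta x\cdot\varepsilon$, and $x\delta=\lambda\,\beta x\cdot\varepsilon$ for some $\lambda\in k$. Up to a unit, $x$ is the class of $0\to k\to R/(z^2)\to k\to0$. Since $p\geq3$, the map $\varepsilon$ lifts to $R/(z^2)$, and therefore $x\varepsilon=0$. We conclude that
$$xu=\lambda\,\beta x\cdot\varepsilon v=\lambda\,xy\cdot\varepsilon v=-\lambda\,y\cdot x\varepsilon v=0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:w}
There is a class $w\in H^1(\Gamma_x)$ with $(\sigma-1)w=\res(y)$.
\end{lemma}

\begin{proof}
Let $\tilde x\colon\Gamma\to\{0,\dots,p-1\}$ lift $x$. The relation $\beta x=xy$ provides a function $c\colon\Gamma\to k$ such that
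$$c(g)+c(h)-c(gh)=\frac{\tilde x(g)+\tilde x(h)-\tilde x(gh)}{p}-x(g)y(h)$$
for all $g,h\in\Gamma$. If $g\in\Gamma_x$, then the right-hand side vanishes, so that $c(gh)=c(g)+c(h)$ for every $h\in\Gamma$. In particular $w=c|_{\Gamma_x}$ is a homomorphism, and $c(sh)=w(shs^{-1})+c(s)$ for $h\in\Gamma_x$. On the other hand, the displayed identity with $g=s$ and $h\in\Gamma_x$ reads $c(sh)=c(s)+w(h)+y(h)$. Hence $w(shs^{-1})-w(h)=y(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Consider the linear map
$$H^{i-1}(\Gamma)\to H^i(\Gamma_x),\qquad a\mapsto\res(ya).$$
By Lemma \ref{lem:kernel} its kernel is annihilated by $xy=\beta x$, so its rank is at least $\rho_{i-1}$. By Lemma \ref{lem:w} we have $\res(ya)=(\sigma-1)(w\cdot\res(a))$. Thus $\sigma-1$ has rank at least $\rho_{i-1}$ on $H^i(\Gamma_x)$. Adding the dimension of its kernel, given by Lemma \ref{lem:fixed}, we obtain $b_i(\Gamma_x)\geq b_i(\Gamma)$.
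\end{proof}

\section{Quadratic Relations in Pauli-Free Groups}\label{sec:relations}
Let $G$ be a finite $p$-group with Frattini subgroup $\Phi$. Put $E=G/\Phi$ and $\Phi_2=\Phi^p[\Phi,G]$. Then $H^1(G)=H^1(E)=E^*$, and the five-term exact sequence identifies the space of relations
$$\mathcal K=\ker\big(H^2(E)\to H^2(G)\big)$$
with the dual of $\Phi/\Phi_2$. In particular $\mathcal K\neq0$ unless $G$ is elementary abelian.

For each non-zero $q\in\mathcal K$, the central extension of $E$ by $C_p$ with class $q$ is a quotient of $G$. The preimage of a subspace $U\subseteq E$ in this quotient is the extension with class $q|_U$. For odd $p$, the group $\Pi_p$ is the extension of a plane by a non-zero alternating form. The group $\Pi_2$ is the extension of $\F_2^3$ by the quadratic form $xy+z^2$.

\begin{prop}\label{prop:relations}
Let $G$ be a Pauli-free $p$-group that is not elementary abelian.
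\begin{enumerate}[label=(\alph*)]
\item If $p$ is odd, then there are $x,y\in H^1(G)$ with $x\neq0$ and $\beta x=xy$.
\item If $p=2$, then either there are non-zero $x,y\in H^1(G)$ with $xy=0$, or $G\cong Q_8\times C_2^m$ for some $m\geq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $0\neq q\in\mathcal K$ and write $q=\beta x-\omega$, with $x\in E^*$ and $\omega\in\Lambda^2E^*$. If $\omega$ were non-zero on $\ker x$, it would be non-zero on a plane $U\subseteq\ker x$, and $q|_U$ would define $\Pi_p$. So $\omega$ vanishes on $\ker x$. As $q\neq0$, this forces $x\neq0$ and $\omega=xy$ for some $y$.

(b) The elements of $\mathcal K$ are quadratic forms on $E$. Suppose that no non-zero element of $\mathcal K$ is a product of two linear forms. In suitable coordinates, a quadratic form over $\F_2$ is the sum of $x_1y_1+\dots+x_ry_r$ and one of the forms $0$, $z^2$ and $u^2+uv+v^2$. If at least three variables occur, then the form is $x_1y_1+q'$, where $q'$ is a non-zero form in the other variables. It then restricts to $xy+z^2$ on a subspace of dimension three, which is excluded.

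Hence every non-zero $q\in\mathcal K$ has the form $u^2+uv+v^2$. Such a form takes the value $1$ exactly on the complement of a subspace of codimension two, that is, on three quarters of $E$. If $q$ and $q'$ were distinct non-zero elements of $\mathcal K$, this would apply to $q$, $q'$ and $q+q'$. But at most two of these three forms take the value $1$ at any given point, and $9/4>2$. So $\mathcal K=\{0,q\}$, and $G/\Phi_2\cong Q_8\times C_2^m$.

It remains to show that $\Phi_2=1$. If not, we may divide by a normal subgroup of $G$ of index two in $\Phi_2$, and so assume that $\Phi_2$ is central of order two. If $a\in G$ and $q(a\Phi)=1$, then $\Phi=\langle a^2\rangle\Phi_2$, so $a$ centralizes $\Phi$. These elements $a$ generate $G$, and hence $\Phi$ is central. Choose $a,b\in G$ with $[a,b]\notin\Phi_2$. Then $[a,b]^2=[a^2,b]=1$, so $\Phi=\langle[a,b]\rangle\times\Phi_2$ is central and elementary abelian. This gives $\Phi_2=\Phi^2[\Phi,G]=1$, a contradiction.
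\end{proof}

\begin{cor}\label{cor:descent}
Let $(\Gamma,N)$ be a pair, let $V$ be a constituent, and suppose that the image $G$ of $\Gamma$ in $\GL(V)$ is Pauli-free. Then either $G$ is trivial, $C_p$ or $Q_8$, or for each $i$ there is a subgroup $\Delta$ of index $p$ in $\Gamma$ with $N\subseteq\Delta$ and $b_i(\Gamma)\leq b_i(\Delta)$.
\end{cor}

\begin{proof}
The group $G$ has a faithful irreducible representation, so its center is cyclic. If $G$ is elementary abelian or of the form $Q_8\times C_2^m$, it is therefore one of the three listed groups. Otherwise we pull back the classes of Proposition \ref{prop:relations} along the surjection $\Gamma\to G$. Non-zero classes of degree one remain non-zero, and their kernels contain $N$. Now apply Proposition \ref{prop:even} or Proposition \ref{prop:odd}.
\end{proof}

\section{Borel Constructions of Affine Actions}\label{sec:borel}

\subsection{Economical actions}
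An affine action of a group on $\R^d$, where $d\geq1$, is \emph{crystallographic} if the translations in its image form a lattice of rank $d$ and have finite index in the image. The finite group of linear parts is the \emph{point group}.

\begin{dfn}
A crystallographic action on $\R^d$ is \emph{economical} if it preserves a locally finite decomposition of $\R^d$ into convex polytopes whose numbers $c_j$ of orbits of $j$-cells satisfy
$$c_j\leq\binom dj\quad\text{for } j<d,\qquad c_0+\dots+c_d\leq2^d.$$
\end{dfn}

We allow too many orbits of top cells because these cannot always be avoided in the decompositions below. Poincar\'e duality makes them harmless.

\begin{prop}\label{prop:borel}
Let $(\Gamma,N)$ be a pair of dimension $n$ with $\Gamma$ $k$-orientable. Suppose that $\Gamma$ has an economical action on $\R^d$ whose point group is a $p$-group, and that $b_q(\Gamma_\tau)\leq\binom{n-d}{q}$ for all $q$ and all cell stabilizers $\Gamma_\tau$. Then $b_i(\Gamma)\leq\binom ni$ for all $i$.
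\end{prop}

\begin{proof}
Filtering $E\Gamma\times_\Gamma\R^d\simeq B\Gamma$ by the skeleta of $\R^d$ gives a spectral sequence \cite[VII.7]{brown}
$$E_1^{j,q}=\bigoplus_\tau H^q(\Gamma_\tau;k_\tau)\Longrightarrow H^{j+q}(\Gamma).$$
Here $\tau$ runs over representatives for the orbits of $j$-cells, and $k_\tau$ is the orientation module of $\tau$. This module is trivial, since $\Gamma_\tau$ acts on it through a $p$-group. Put $e_j=\binom dj-c_j$ for $j<d$. Then $e_j\geq0$ and $c_d-1\leq\sum_{j<d}e_j$. By Vandermonde's identity,
\begin{align*}
b_i(\Gamma)&\leq\sum_{j=0}^dc_j\binom{n-d}{i-j}\\
&\leq\binom ni-\sum_{j<d}e_j\left(\binom{n-d}{i-j}-\binom{n-d}{i-d}\right).
\end{align*}
Suppose that $i\leq n/2$. For $0\leq j<d$ we have $i-d<i-j\leq(n-d)-(i-d)$, so each difference in the last sum is non-negative. This proves the claim for $i\leq n/2$. The other degrees follow from $b_i(\Gamma)=b_{n-i}(\Gamma)$.
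\end{proof}

\subsection{Three families of cell decompositions}
In the next three lemmas $\Lambda$ is a crystallographic group of affine maps of $\R^d$, with translation lattice $L$.

\begin{lemma}\label{lem:line}
If $d=1$, then the action of $\Lambda$ is economical.
\end{lemma}

\begin{proof}
If $\Lambda$ contains a reflection, place the origin at its fixed point. Take the points of $L$ as vertices. Then $c_0=c_1=1$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $p$ be odd. Suppose that the point group is $C_p$ and that $L\otimes\Q$ is irreducible. Then $\Lambda$ has a subgroup of finite index prime to $p$ whose action is economical.
\end{lemma}

\begin{proof}
We have $L\otimes\Q=\Q(\zeta)$, where $\zeta$ is a primitive $p$th root of unity, and $d=p-1$. An element with linear part $\zeta$ has a fixed point, so we may assume that $\Lambda=L\rtimes C_p$. The group $L/(1-\zeta)L$ has order $p$. Let $v\in L$ map to a generator, and put $L_0=\Z[\zeta]v$. Then $L=L_0+(1-\zeta)^{p-1}L=L_0+pL$. Hence $L_0\rtimes C_p$ has finite index prime to $p$ in $\Lambda$.

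As a $C_p$-module, $L_0\cong\Z[\zeta]$ is isomorphic to the augmentation ideal of $\Z[C_p]$. We may therefore identify $\R^d$ with $\{v\in\R^p:\sum v_i=0\}$, in such a way that $L_0$ is the set of integral points and $C_p$ permutes the coordinates cyclically. Cut this space along the hyperplanes $v_i\in\Z$.

The vertices are the points of $L_0$. Any other open cell determines the set $S$ of coordinates that are not integers on it, together with the sum of their fractional parts. This sum is an integer between $1$ and $|S|-1$. The two data determine the cell up to translation by $L_0$, and its dimension is $|S|-1$. Since $C_p$ acts freely on the non-empty proper subsets of $\{1,\dots,p\}$, we find that $c_0=1$, that $c_{p-1}=p-1$, and that
$$c_j=\frac jp\binom p{j+1}=\frac{j}{j+1}\binom{p-1}{j}\qquad\text{for }1\leq j\leq p-2.$$
Each of these $p-2$ integers is at most $\binom{p-1}j-1$. This compensates for the excess $p-2$ in the top dimension.
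\end{proof}

\begin{lemma}\label{lem:quaternion}
Suppose that the point group is $Q_8$ and that $L\otimes\Q$ is irreducible. Then the action of $\Lambda$ is economical.
\end{lemma}

\begin{proof}
We identify $L\otimes\Q$ with the rational quaternions, on which $Q_8$ acts by left multiplication. We are free to change this identification by a right multiplication.

Let $\Z^4$ be the span of $1,i,j,ij$, and let $\mathcal O\supset\Z^4$ be the ring of Hurwitz quaternions. We use the following standard facts \cite[Chapter 5]{conwaysmith}. Every left ideal of $\mathcal O$ is principal. The two-sided ideal $\mathcal O(1+i)$ is the lattice $D_4\subset\Z^4$ of vectors with even coordinate sum. The quotient $\mathcal O/D_4$ is the field $\F_4$, and its non-zero elements lift to units of $\mathcal O$.

We may thus assume that $\mathcal OL=\mathcal O$. Then $L\supseteq D_4\cdot L=D_4\cdot\mathcal OL=D_4$, and $L/D_4$ is a non-zero subgroup of $\F_4$. If it has order two, then right multiplication by a unit carries $L$ to $\Z^4$. Otherwise $L=\mathcal O$, and right multiplication by $1+i$ carries $L$ to $D_4$. So we may assume that $L$ is $\Z^4$ or $D_4$.

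Let $\hat\Lambda$ be generated by $\Lambda$ and the translations in $\Z^4$. It contains $\Lambda$ with index at most two. The $Q_8$-module $\Z^4$ is induced from the sign module $\Z^-$ of the center, so $H^2(Q_8;\Z^4)=H^2(C_2;\Z^-)=0$. Hence $\hat\Lambda$ contains a copy of $Q_8$. Placing the origin at its fixed point, we get $\hat\Lambda=\Z^4\rtimes Q_8$.

This group preserves the decomposition into unit cubes. It permutes the four coordinate axes as the Klein four-group, so its orbit numbers are $(1,1,3,1,1)$. The orbit numbers of $\Lambda$ are at most twice as large. If $\Lambda$ is transitive on the vertices, they are bounded by $(1,2,6,2,2)$, and we are done.

Otherwise $\Lambda$ has index two and contains the vertex stabilizer $Q_8$, so $\Lambda=D_4\rtimes Q_8$. We now use the Delaunay decomposition of $D_4$, which is the regular honeycomb $\{3,3,4,3\}$ of cross-polytopes \cite{coxeter}. Its vertex figure is the $24$-cell. So each vertex lies in $24$ edges, $96$ triangles, $96$ tetrahedra and $24$ cross-polytopes, and the numbers of cells modulo $D_4$ are $(1,12,32,24,3)$.

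The group $Q_8$ acts freely on the $24$ shortest vectors and contains $-1$, so there are three orbits of edges. Every non-trivial subgroup of $Q_8$ contains $-1$, and no point reflection preserves a triangle or a tetrahedron. So $Q_8$ acts freely on the translation classes of triangles and of tetrahedra. The orbit numbers are therefore bounded by $(1,3,4,3,3)$, and the action is economical.
\end{proof}

\begin{cor}\label{cor:action}
Let $(\Gamma,N)$ be a pair, and let $V$ be an irreducible quotient of the $\Q[\Gamma/N]$-module $(N/[N,N])\otimes\Q$. Suppose that the image $G$ of $\Gamma$ in $\GL(V)$ is trivial, $C_p$ or $Q_8$. Then some subgroup of $\Gamma$ of finite index prime to $p$ has an economical action on $V\otimes\R$ whose point group is a $p$-group.
\end{cor}

\begin{proof}
Push out the extension $N\to\Gamma\to\Gamma/N$ along $N\to V$. The resulting extension splits, since $H^2(\Gamma/N;V)=0$. This gives a homomorphism $\Gamma\to V\rtimes G$ that maps $N$ onto a lattice in $V$. The corresponding action on $V\otimes\R$ is crystallographic with point group $G$. If $G$ is trivial or $C_2$, then $\dim V=1$. So one of Lemmas \ref{lem:line}, \ref{lem:cyclic} and \ref{lem:quaternion} applies to the image of $\Gamma$, and we take the preimage of the group that it provides.
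\end{proof}

\section{Bounding the Betti Numbers}\label{sec:proofs}
We call a pair $(\Gamma,N)$ \emph{good} if $\Gamma$ acts through a Pauli-free group on each constituent.

\begin{lemma}\label{lem:good}
If $(\Gamma,N)$ is good and $\Delta\subseteq\Gamma$ is a subgroup, then $(\Delta,\Delta\cap N)$ is good.
\end{lemma}

\begin{proof}
The Mal'cev Lie algebra of $\Delta\cap N$ is a $\Delta$-invariant subalgebra of $\n$. Hence every constituent $W$ of the smaller pair is a $\Delta$-composition factor of a constituent $V$ of the larger one. The image of $\Delta$ in $\GL(W)$ is then a quotient of a subgroup of the image of $\Gamma$ in $\GL(V)$.
\end{proof}

\begin{prop}\label{prop:good}
If $(\Gamma,N)$ is a good pair of dimension $n$, then $b_i(\Gamma)\leq\binom ni$ for all $i$.
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $|\Gamma/N|$. If $n=0$, then $\Gamma$ is finite and torsion-free, hence trivial.

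Let $n>0$. Passing to a subgroup of index prime to $p$ does not change $\Gamma/N$ and does not decrease the Betti numbers. So we may assume that $\Gamma$ is $k$-orientable. The module $(N/[N,N])\otimes\Q=\n/[\n,\n]$ is non-zero. Choose an irreducible quotient $V$ of it, and let $G$ be the image of $\Gamma$ in $\GL(V)$.

Suppose that $G$ is not trivial, $C_p$ or $Q_8$. For each $i$, Corollary \ref{cor:descent} gives a subgroup $\Delta\supseteq N$ of index $p$ with $b_i(\Gamma)\leq b_i(\Delta)$. The pair $(\Delta,N)$ is good by Lemma \ref{lem:good}, so $b_i(\Delta)\leq\binom ni$ by the inner induction.

In the remaining cases, let $\Delta$ be the subgroup provided by Corollary \ref{cor:action}, and put $d=\dim V$. Each cell stabilizer $\Delta_\tau$ contains the kernel of the action with finite index. Hence $(\Delta_\tau,\Delta_\tau\cap N)$ is a pair of dimension $n-d$, and it is good by Lemma \ref{lem:good}. By the outer induction, Proposition \ref{prop:borel} applies to $\Delta$. We obtain $b_i(\Gamma)\leq b_i(\Delta)\leq\binom ni$.
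\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Betti numbers depend only on the characteristic of the field, so we may take $K=k$. Let $\Gamma\subseteq\pi_1(M)$ be the preimage of $P$. The hypothesis says that $(\Gamma,N)$ is good. Since $M$ is aspherical and $\Gamma$ has index prime to $p$, Proposition \ref{prop:good} gives $\dim H^i(M)\leq b_i(\Gamma)\leq\binom ni$.
\end{proof}

For the other two results we need the Sylow theorem for $\GL_n(\Q)$; see \cite[\S1]{serre07}. It says that the largest order of a finite $p$-subgroup of $\GL_n(\Q)$ is $p^e$, where $e=\sum_{j\geq0}\lfloor n/(p^j(p-1))\rfloor$, and that every finite $p$-subgroup is conjugate into any subgroup of that order. The order $p^e$ is attained by a Sylow $p$-subgroup of the group of block matrices
\begin{equation}\label{eq:sylow}
\begin{aligned}
W&=C_p\wr\Sigma_a, & a&=\lfloor n/(p-1)\rfloor, &&\text{for odd } p,\\
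W&=(D_8\wr\Sigma_a)\times C_2^{\,n-2a}, & a&=\lfloor n/2\rfloor, &&\text{for } p=2.
\end{aligned}
\end{equation}
Here $C_p\subset\GL_{p-1}(\Q)$ and $D_8\subset\GL_2(\Q)$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Rational Betti numbers are bounded by those modulo any prime, so we may assume that $K$ has characteristic $p>0$.

Being abelian and being metacyclic are both inherited by subgroups and quotients. The group $\Pi_p$ is not abelian. It is not metacyclic either: a metacyclic group of exponent $p$ has order at most $p^2$, and $\Pi_2$ needs three generators. So (a) follows from Theorem \ref{thm:main}.

If $p(p-1)>n$, then $a<p$ in \eqref{eq:sylow}, and $a=0$ when $p=2$. Hence every finite $p$-subgroup of $\GL_n(\Q)$ is abelian, and (b) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
As before, it suffices to bound $\sum_ib_i(\Gamma)$ for a pair $(\Gamma,N)$ of dimension $n$ with $\Gamma$ $k$-orientable. The sum of the constituents is a representation $\Gamma/N\to\GL_n(\Q)$, and we may assume that its image lies in the group $W$ of \eqref{eq:sylow}.

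Let $\Gamma_0\supseteq N$ be the kernel of $\Gamma\to W\to\Sigma_a$. For odd $p$, the group $\Gamma_0$ acts on each of its constituents through an abelian group. For $p=2$, it acts on each of them through a group of order at most $8$. So $(\Gamma_0,N)$ is good. The index of $\Gamma_0$ is a power $p^m$ that divides $a!$, and hence $m\leq a\leq n/2$.

If $\Delta'$ is normal of index $p$ in $\Delta$, then the Lyndon--Hochschild--Serre spectral sequence gives $b_i(\Delta)\leq\sum_{q\leq i}b_q(\Delta')$, because $\dim H^j(C_p;A)\leq\dim A$ for every $k[C_p]$-module $A$. We apply this along a chain of $m$ such steps from $\Gamma_0$ to $\Gamma$. Together with Proposition \ref{prop:good}, this yields
$$\sum_ib_i(\Gamma)t^i\leq\frac{(1+t)^n}{(1-t)^m}\qquad\text{for }0<t<1.$$
Taking $t=1/3$ and using Poincar\'e duality, we conclude that
\begin{align*}
\sum_ib_i(\Gamma)&\leq2\sum_{i\leq n/2}b_i(\Gamma)\leq2\cdot3^{n/2}\sum_ib_i(\Gamma)3^{-i}\\
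&\leq2\cdot3^{n/2}\Big(\frac43\Big)^n\Big(\frac32\Big)^{n/2}=2^{3n/2+1}.\qedhere
\end{align*}
\end{proof}

\section{Examples}

\begin{exmp}\label{ex:bott}
Theorem \ref{thm:main} is sharp even for large holonomy groups. Let $s_i$ be the isometry of $\R^n$ that adds $1/2$ to the $i$th coordinate and, if $i<n$, changes the sign of the next one. The quotient $M=\R^n/\langle s_1,\dots,s_n\rangle$ is a real Bott manifold \cite{KM}, with holonomy group $C_2^{n-1}$.

The holonomy group changes the signs of the last $n-1$ coordinates independently, so $M$ has the rational cohomology of a circle. On the other hand, $M$ is obtained from a point by repeatedly projectivizing real plane bundles. The Leray--Hirsch theorem gives $\dim H^i(M;\F_2)=\binom ni$ for every $i$.
\end{exmp}

\begin{exmp}
The relation in Proposition \ref{prop:even} cannot be omitted. We have $b_1(Q_8)=2$, whereas every subgroup of index two is cyclic and has $b_1=1$. The only quadratic relation in $H^*(Q_8)$ is the irreducible form $u^2+uv+v^2$. This is the reason why $Q_8$ has to be treated geometrically, in Lemma \ref{lem:quaternion}.
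\end{exmp}

\begin{exmp}
The same phenomenon occurs for the Pauli groups. We have $b_1(\Pi_2)=3$, while the maximal subgroups $D_8$, $Q_8$ and $C_4\times C_2$ all have $b_1=2$. For odd $p$, the abelianization and the Schur multiplier of $\Pi_p$ are both $C_p\times C_p$, so $b_2(\Pi_p)=4$. Every maximal subgroup is isomorphic to $C_p\times C_p$ and has $b_2=3$.

So the inequalities of Section \ref{sec:index} have no analogue for these groups. This explains the hypothesis in Theorem \ref{thm:main} as a limitation of the method. We know of no almost flat manifold for which the conclusion of the theorem fails.
\end{exmp}

\end{document}
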